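\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\cH{{\mathcal H}}
\def\NP{{\rm NP}}
\def\PS{{\rm PSPACE}}
\def\Sig{\Sigma_2^{\rm p}}
\def\priv{{\rm priv}}
\def\sh{{\rm sh}}
\def\val{{\rm val}}
\newcommand{\res}[2]{\langle #1\rangle_{#2}}
\newcommand{\ie}{{\it i.e.\/}\ }
\newcommand{\cf}{{\it cf.}}

\begin{document}

\title{The complexity of memory minimization in synchronous dataflow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{68Q17, 68Q85, 90B35}
\keywords{Synchronous dataflow, Buffer sizing, Peak memory, Weighted marked graphs, Polynomial hierarchy, Polynomial space.}

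\begin{abstract}
We determine the complexity of finding the least memory in which a synchronous dataflow graph can run, in both standard memory models. With a private buffer for each channel the problem is $\Sig$-complete, already for acyclic graphs with unary data. With one memory shared by all channels it is $\PS$-complete, already for a chain of actors without initial tokens, a case in which the first problem is solved by a closed formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we settle the computational complexity of memory minimization for synchronous dataflow graphs. Such a graph consists of actors which exchange tokens through channels, each actor consuming and producing fixed numbers of tokens whenever it fires. The model goes back to R.~Karp and R.~Miller \cite{KM}, and since the work of E.~Lee and D.~Messerschmitt \cite{LM} it has been a basic tool in the compilation of signal processing programs. The order of the firings is chosen at compile time, and one wants to choose it so that the tokens occupy as little memory as possible. There are two ways to count: either each channel owns a {\em private} buffer and one adds the sizes of these buffers, or the memory is {\em shared} and one takes the largest number of tokens present at one time (\cf~\cite{BML,GBS}).

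The earlier complexity results concern graphs in which all actors fire equally often. For these, S.~Bhattacharyya, P.~Murthy and E.~Lee \cite{BML} proved that the minimization of private buffers is $\NP$-complete, and the same holds under a throughput constraint \cite{MBGS}. The minimization of peak memory for an explicitly given task graph is a form of the register allocation problem, which is $\NP$-complete \cite{Sethi} and is solvable in polynomial time on trees \cite{Liu}. These results leave the general problem unclassified, since with arbitrary rates one period of a schedule may be exponentially long and cannot serve as a certificate. Exact methods explore the state space \cite{GBS} or expand the graph into a task graph \cite{FGH}, while the dynamic programming algorithm for chains of \cite{MBL} optimizes over the schedules of minimal code size only. We know of no published lower bound beyond $\NP$-hardness for either memory model, and of none at all for chains.

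In \S\ref{sectpriv} we prove that the problem with private buffers is $\Sig$-complete, even for acyclic graphs whose data are written in unary (Theorem~\ref{thmpriv}). It is therefore not in $\NP$, unless the polynomial hierarchy collapses. The proof treats a channel as a non-decreasing map $\Z\to\Z$ which intertwines two translations, so that a deadlock becomes a fixed point of a composite of such maps. This description, recalled in \S\ref{sectmaps}, also gives a polynomial algorithm when the number of channels is fixed.

Our main result concerns shared memory on a {\em chain} without initial tokens. The input is then just a list of pairs of positive integers $(p_i,c_i)$, and the optimum for private buffers is known to be $\sum_i(p_i+c_i-\gcd(p_i,c_i))$, \cf~\cite{BML}. We show in Theorem~\ref{thmsh} that deciding whether the shared optimum is at most a given bound is $\PS$-complete. In \S\ref{sectconvoy} we express the truth of a quantified Boolean formula through the least peak energy of a convoy of walkers on $\Z$, and in \S\ref{sectchain} we realize this energy as a number of tokens.

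Two ingredients are classical. The encoding of truth values by residues modulo small primes is due to L.~Stockmeyer and A.~Meyer \cite{SM}. The use of one gadget per quantifier, with thresholds growing from the inner quantifiers to the outer ones, is the plan of the proof by J.~Gilbert, T.~Lengauer and R.~Tarjan that pebbling is $\PS$-complete \cite{GLT}. Their gadgets depend on the freedom to pebble a vertex again, which is not available here: every firing takes place exactly once, and only the order is free.

\section{Dataflow graphs and monotone maps of the integers}\label{sectmaps}

In this section we fix the model and establish the upper bounds. Numbers are written in binary unless stated otherwise, and $\res{x}{P}\in\{0,\ldots,P-1\}$ denotes the residue of $x$ modulo $P$.

\subsection{Runs and their two costs}

\begin{defn}
A dataflow graph $G$ is a finite connected directed multigraph without loops, whose vertices $v\in V$ are called actors and whose edges are called channels. Each channel $e:u\to v$ carries integer rates $(p_e,c_e)$, with $p_e,c_e\geq1$, and $d_e\geq 0$ initial tokens. We require $G$ to be consistent: there are positive integers $q_v$ such that $p_eq_u=c_eq_v$ for each channel $e:u\to v$.
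\end{defn}

One computes such a vector $q$ in polynomial time along a spanning tree. A {\em chain} is a dataflow graph which is a directed path; for a path consistency is automatic.

After each actor $v$ has fired $x_v$ times, the channel $e:u\to v$ holds
\[
\tau_e(x)=d_e+p_ex_u-c_ex_v
\]
tokens. A {\em state} is a vector $x\in\N^V$ with $\tau_e(x)\geq0$ for all $e$. We put $M(x)=\sum_e\tau_e(x)$.

\begin{defn}
A run is an infinite sequence of states, starting at $0$, in which each step fires one actor (\ie raises one coordinate by $1$) and each actor fires infinitely often. We set
\[
\priv(G)=\inf_{\rho}\ \sum_e\ \sup_{x\in\rho}\tau_e(x),\qquad
\sh(G)=\inf_{\rho}\ \sup_{x\in\rho}M(x),
\]
where $\rho$ ranges over the runs of $G$.
\end{defn}

The two problems are to decide, given $G$ and an integer $B$, whether $\priv(G)\leq B$ and whether $\sh(G)\leq B$. A run is {\em periodic} if it repeats forever a finite sequence of firings which restores the initial numbers of tokens.

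\subsection{Cycles and fixed points}

To a channel $e:u\to v$ we associate the non-decreasing map
\[
f_e:\Z\to\Z,\qquad f_e(x)=\lfloor (p_ex+d_e)/c_e\rfloor .
\]
It satisfies $f_e(x+q_u)=f_e(x)+q_v$ and $f_e(0)\geq 0$, and the condition $\tau_e(x)\geq0$ reads $x_v\leq f_e(x_u)$. A simple directed cycle is called {\em blocking} if the composite $f$ of the maps $f_e$ around it satisfies $f(x)\leq x$ for some $x\in\Z$. Applying the first map of the cycle to this inequality, one sees that the notion does not depend on the base point.

The next statement is a form of the known liveness criterion for weighted marked graphs (\cf~\cite{LM,TCCS}).

\begin{prop}\label{proplive}
The following conditions are equivalent.

$(i)$~$G$ has a run.

$(ii)$~$G$ has no blocking cycle.

$(iii)$~There is no simple directed cycle with integers $0\leq x_v<q_v$ at its actors such that $f_e(x_u)\leq x_v$ for each of its channels $e:u\to v$.

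$(iv)$~$G$ has a periodic run.
\end{prop}

\proof $(i)\Rightarrow(ii)$~Let $e_j:v_{j-1}\to v_j$, $1\leq j\leq k$, $v_k=v_0$, form a cycle with $f(y_0)\leq y_0$. Adding a multiple of $q_{v_0}$ we may assume $y_0\geq0$. The integers $y_j=f_{e_j}(y_{j-1})$ are non-negative and $y_k\leq y_0$. By induction along a run, $v_j$ never fires more than $y_j$ times for $0\leq j<k$, which is absurd.

$(ii)\Rightarrow(iii)$~This holds because the $f_e$ are non-decreasing.

$(iii)\Rightarrow(iv)$~Let $x\leq q$ be a state with $x\neq q$. If an actor $v$ with $x_v<q_v$ cannot fire, there is a channel $e:u\to v$ with $f_e(x_u)\leq x_v<q_v\leq f_e(q_u)$, whence $x_u<q_u$. If none of these actors could fire, following such channels backwards would contradict $(iii)$. Thus one can pass from $0$ to $q$, and then repeat the same firings.

$(iv)\Rightarrow(i)$~is clear.
\endproof

Given integers $b_e\geq d_e$, let $G_b$ be obtained from $G$ by adding, for each $e:u\to v$, a {\em reverse} channel $v\to u$ with rates $(c_e,p_e)$ and $b_e-d_e$ initial tokens. This channel holds $b_e-\tau_e(x)$ tokens. Hence
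\begin{equation}\label{eqcap}
\priv(G)\leq B\iff G_b\ \text{has no blocking cycle for some}\ b\geq d\ \text{with}\ \textstyle\sum_e b_e\leq B.
\end{equation}

\subsection{Upper bounds}

\begin{prop}\label{propupper}
$(i)$~The problem $\priv(G)\leq B$ is in $\Sig$.

$(ii)$~For a fixed number of channels it is solvable in polynomial time.

$(iii)$~The problem $\sh(G)\leq B$ is in $\PS$.
\end{prop}

\proof $(i)$~Combine \eqref{eqcap} with Proposition~\ref{proplive}~$(iii)$.

$(ii)$~We use the following theorem of A.~Barvinok and K.~Woods \cite{BW}: given a fixed number of rational polytopes in a space of fixed dimension, and a coordinate projection, one can count in polynomial time the union of the projections of their sets of integer points. Fix a simple cycle of $G_b$. The conditions $b\geq d$, $\sum b_e\leq B$, $0\leq x_v\leq q_v-1$, together with the inequalities $f_e(x_u)\leq x_v$ along the cycle, are linear inequalities in the integers $(b,x)$. The number of cycles is bounded. Projecting to $b$, one thus counts the vectors $b$ for which $G_b$ has no run, and compares the result with the number of all $b\geq d$ with $\sum b_e\leq B$.

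$(iii)$~Consider the directed graph whose vertices are the token distributions of total at most $B$ and whose edges are the firings. Since $G$ is connected, a non-empty closed walk in it fires every actor. So $\sh(G)\leq B$ if and only if the initial distribution is a vertex from which a cycle can be reached. Vertices have polynomial size, and Savitch's theorem \cite{Savitch} applies.
\endproof

\section{Private buffers and the polynomial hierarchy}\label{sectpriv}

\subsection{Tests and switches}

Let $\cH$ be a connected directed multigraph each of whose arcs is either a {\em test} $(P,r)$, with $0\leq r<P$, or a {\em switch}. We turn $\cH$ into a dataflow graph $G$ by keeping its vertices as actors and replacing each arc $u\to v$ as follows.

$-$~For a test $(P,r)$ we add an actor $a$, a channel $u\to a$ with rates $(1,P)$ and $P-1-r$ initial tokens, and a channel $a\to v$ with rates $(P,1)$ and $r$ initial tokens.

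$-$~For a switch we add two actors $a,a'$ and three empty channels: $u\to a$ with rates $(1,2)$, $a\to a'$ with rates $(2,1)$, and $v\to a'$ with rates $(W,W)$.

The last channel of a switch is called {\em heavy}, and all other channels are {\em light}. Put $\pi_a=P$ in a test, $\pi_a=2$ in a switch, and $\pi_v=1$ for all remaining actors. Taking $q_v$ proportional to $1/\pi_v$ shows that $G$ is consistent. The weight $W$ is defined by
\[
\pi=\sum_v\pi_v,\qquad W=1+\sum_{e\ {\rm light}}(d_e+\pi).
\]
Given capacities $b$, the {\em setting} of a switch is $\sigma=\lfloor b_e/W\rfloor$, where $e$ is its heavy channel. Each arc $u\to v$ of $\cH$ gives a directed path from $u$ to $v$ in $G_b$, which for a switch ends with the reverse of the heavy channel. The composite map along this path is
\begin{equation}\label{eqarcs}
x\mapsto x+\res{r-x}{P}\quad\text{for a test},\qquad x\mapsto 2\lfloor x/2\rfloor+\sigma\quad\text{for a switch}.
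\end{equation}
We say that an integer $x$ {\em passes} a test if $x\equiv r \pmod P$, and that it passes a switch if $x$ is odd and $\sigma=1$.

\begin{lem}\label{lemswitch}
$(i)$~If $G_b$ has a run, then all settings are at least $1$ and no integer passes all the arcs of a simple directed cycle of $\cH$.

$(ii)$~The converse holds if $b_e=d_e+\pi$ for each light channel $e$.
\end{lem}

\proof The cycle formed by a heavy channel and its reverse has composite $x\mapsto x+\sigma$, so it is blocking exactly when $\sigma=0$. If all settings are at least $1$, each map \eqref{eqarcs} is $\geq$ the identity and fixes exactly the integers which pass its arc. A cycle coming from $\cH$ is then blocking if and only if some integer passes all its arcs. This proves $(i)$.

Any other simple cycle of $G_b$ contains the reverse of a light channel, since a cycle which enters $a'$ by the heavy channel must leave it by a reverse channel. A light channel $u\to v$, or the reverse of one, has rates $(\pi_u,\pi_v)$. If it has $d$ initial tokens its map satisfies $\pi_vf(x)>\pi_ux+d-\pi_v$. Heavy channels and their reverses satisfy $f(x)\geq x$. Under the hypothesis of $(ii)$ one channel of the cycle has $d=\pi$, and adding these inequalities shows that the cycle is not blocking.
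\endproof

\subsection{The reduction}

\begin{thm}\label{thmpriv}
The problem $\priv(G)\leq B$ is $\Sig$-complete. It remains so for acyclic graphs, with all numbers written in unary.
\end{thm}

\proof Let $\varphi$ be a conjunction of $m\geq1$ clauses in $z_1,\ldots,z_n$, and let $1\leq k\leq n$. It is $\Sig$-complete to decide whether some choice of $z_1,\ldots,z_k\in\{0,1\}$ makes $\varphi$ unsatisfiable \cite{Stock,Wrathall}. Let $\ell_1,\ldots,\ell_n$ be the first $n$ odd primes. The graph $\cH$ has vertices $h_0,\ldots,h_{k+m}$, with $h_{k+m}=h_0$, and vertices $u_i^\epsilon,v_i^\epsilon$ for $1\leq i\leq k$ and $\epsilon\in\{0,1\}$. Its arcs are:

$-$~tests $(\ell_i,\epsilon)$ from $h_{i-1}$ to $u_i^\epsilon$ and from $v_i^\epsilon$ to $h_i$;

$-$~a switch from $u_i^\epsilon$ to $v_i^\epsilon$, whose setting is denoted by $\sigma_i^\epsilon$;

$-$~a test $(\ell_i,2)$ from $v_i^\epsilon$ to $u_i^{1-\epsilon}$;

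$-$~for each literal ``$z_i=\epsilon$'' of the $j$-th clause, a test $(\ell_i,\epsilon)$ from $h_{k+j-1}$ to $h_{k+j}$.

The tests alone form no directed cycle, and the channels of a switch all lead to the sink $a'$. Hence $G$ is acyclic. Put $B=3kW+W-1$. All numbers are polynomially bounded.

Assume that $(z_1,\ldots,z_k)=(y_1,\ldots,y_k)$ makes $\varphi$ unsatisfiable. Give each light channel the capacity $d_e+\pi$, and give the heavy channel of the switch $(i,\epsilon)$ the capacity $W$ if $\epsilon=y_i$ and $2W$ otherwise. The total is $B$. Suppose that $x$ passes all the arcs of a simple cycle of $\cH$. If the cycle contains a test $(\ell_i,2)$, it contains no test $(\ell_i,0)$ or $(\ell_i,1)$. It is then the cycle $u_i^0v_i^0u_i^1v_i^1$, which contains a switch of setting $2$; this is impossible. The cycle therefore visits all the $h_j$ in order. For $i\leq k$ it uses the switch $(i,y_i)$, so that $x\equiv y_i\pmod{\ell_i}$. Let $z_i=1$ exactly when $x\equiv1\pmod{\ell_i}$. This assignment extends $y$ and satisfies a literal of each clause, a contradiction. By Lemma~\ref{lemswitch}~$(ii)$, $\priv(G)\leq B$.

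Conversely, assume that $G_b$ has a run and $\sum b_e\leq B$. The settings are at least $1$ and their sum is at most $\lfloor B/W\rfloor=3k$. One cannot have $\sigma_i^0=\sigma_i^1=1$, for an odd integer $x\equiv2\pmod{\ell_i}$ would pass all the arcs of $u_i^0v_i^0u_i^1v_i^1$. Hence $\{\sigma_i^0,\sigma_i^1\}=\{1,2\}$ for each $i$. Define $y_i$ by $\sigma_i^{y_i}=1$. If $y$ extended to a satisfying assignment $z$, an odd integer $x$ with $x\equiv z_i\pmod{\ell_i}$ for all $i$ would pass all the arcs of a cycle through the $h_j$. This contradicts Lemma~\ref{lemswitch}~$(i)$.
\endproof

\section{Convoys and quantified formulas}\label{sectconvoy}

From now on we fix a sentence
\[
\Phi=Q_nz_n\cdots Q_1z_1\,\varphi,\qquad Q_i\in\{\exists,\forall\},\quad n\geq 1,
\]
where $\varphi$ is a conjunction of $m\geq1$ clauses of at most three literals. Deciding the truth of $\Phi$ is $\PS$-complete \cite{SM}. We put $\kappa_i=0$ if $Q_i=\exists$ and $\kappa_i=1$ if $Q_i=\forall$.

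\subsection{Blocks and their values}

Let $\ell_1,\ldots,\ell_n$ be the first $n$ odd primes and $\Pi$ their product. Let $e_i\in[0,\Pi)$ be congruent to $1$ modulo $\ell_i$ and to $0$ modulo the other $\ell_j$. Define
\[
T_i=(3\Pi+1)^i\quad(0\leq i<n),\qquad T=T_n=4\Pi T_{n-1},
\]
\[
\alpha_i=\Pi T_{i-1},\qquad \beta_i=(2\Pi+e_i)T_{i-1}\qquad(1\leq i\leq n).
\]
An {\em $i$-block} is an interval $I=[s,s+T_i)$ of integers with $T_i\mid s$. For $i\geq1$ it is a union of $(i-1)$-blocks, among which we distinguish $I'$, starting at $s+\alpha_i$, and $I''$, starting at $s+\beta_i$. The {\em window} of $I$ is the smallest interval containing $I'$ and $I''$. There are $(i-1)$-blocks of $I$ before $I'$, between $I'$ and $I''$, and after $I''$. Moreover $\alpha_i\geq3$.

For $x\in\Z$, let $\nu(x)$ be the number of clauses violated by the assignment in which $z_j=1$ exactly when $x\equiv1\pmod{\ell_j}$.

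\begin{defn}
The value of the $0$-block $\{x\}$ is $\nu(x)$. For $i\geq1$, the value $\val(I)$ of an $i$-block is the minimum of $\val(I')$ and $\val(I'')$ if $Q_i=\exists$, and their maximum if $Q_i=\forall$.
\end{defn}

Since all values lie in $[0,m]$, both cases are covered by the formula
\begin{equation}\label{eqval}
\val(I)=\min\Bigl(\val(I'')+\kappa_im,\ \max\bigl(\val(I'),\,\val(I'')+(\kappa_i-1)m\bigr)\Bigr).
\end{equation}

\begin{lem}\label{lemval}
An $n$-block has value $0$ if and only if $\Phi$ is true.
\end{lem}

\proof An $n$-block starts at a multiple of $\Pi$, and $T_{i-1}\equiv1\pmod\Pi$ for $1\leq i\leq n$. Descend to a $0$-block $\{x\}$, choosing at level $i$ the block $I'$ if $z_i=0$ and $I''$ if $z_i=1$. Then $x\equiv z_i\pmod{\ell_i}$ for all $i$, so that $\nu(x)=0$ if and only if $z$ satisfies $\varphi$. A minimum (resp.\ maximum) of two non-negative numbers vanishes exactly when one (resp.\ each) of them does.
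\endproof

\subsection{The energy of a convoy}

\begin{defn}
A convoy is a sequence of integers $\xi_0\geq\xi_1\geq\cdots\geq\xi_n$, the positions of $n+1$ walkers. A motion is a sequence of convoys in which each step advances one walker by $1$.
\end{defn}

Define recursively $H_i=3m+\sum_{1\leq j<i}(D_j+m)$ and $D_i=H_i+m$. For $1\leq i\leq n$ and $x$ in the block $I=[0,T_i)$ put
\[
L_i(x)=\begin{cases}
-m& x\in I',\\
-2m& x\ \text{between}\ I'\ \text{and}\ I'',\\
\kappa_im& x\in I'',\\
-D_i& x\ \text{outside the window},
\end{cases}
\qquad
F_i(x)=\begin{cases}
0& x=0,\\
H_i& x=1,\\
m& 2\leq x\leq\beta_i-2,\\
-m& x\geq\beta_i-1.
\end{cases}
\]
We extend these functions to $\Z$ by $L_i(x+T_i)=L_i(x)+m$ and $F_i(x+T_i)=F_i(x)-m$. The {\em energy} of the walkers $0,\ldots,i$ is
\[
E_i=\nu(\xi_0)+\sum_{j=1}^i\bigl(L_j(\xi_0)+F_j(\xi_j)\bigr),
\]
and we write $E=E_n$.

Thus walker $i$ has to cross a hill of height $H_i$ in each $i$-block, and can afford this only while walker $0$ is outside the window. If it crosses early, it carries a penalty $m$ while walker $0$ is in $I'$ and is repaid by a bonus $m$ in $I''$. If it crosses late, it has neither. These two options are the two terms of \eqref{eqval}.

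The $j$-th summand of $E_i$ is unchanged when $\xi_0$ and $\xi_j$ are both translated by $T_j$. One has $F_j\geq0$ on $(-\infty,0]$ and $F_j\geq-m$ on $(-\infty,T_j)$. Since $\xi_j\leq\xi_0$, the $j$-th summand is at least $-D_j-m$, and so
\begin{equation}\label{eqfloor}
E_{i-1}\geq 3m-H_i\qquad(1\leq i\leq n).
\end{equation}

\begin{prop}\label{propconvoy}
Let $0\leq i\leq n$, and consider motions of the walkers $0,\ldots,i$.

$(i)$~If walker $0$ visits every point of an $i$-block $I$, then at some moment $\xi_0\in I$ and $E_i\geq\val(I)$.

$(ii)$~Given consecutive $i$-blocks, there is a motion which starts with all walkers at the first point of the first block, gathers them at the last point of each block, and satisfies $E_i\leq\val(I)$ at every moment, where $I$ is the $i$-block containing $\xi_0$.
\end{prop}

\proof Both statements are clear for $i=0$, and we proceed by induction. Write $I=[s,s+T_i)$ and $\delta=E_i-E_{i-1}=L_i(\xi_0-s)+F_i(\xi_i-s)$.

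$(i)$~Consider the interval of time during which $\xi_0$ is in the window of $I$. If $\xi_i=s+1$ at one of these moments, then $\delta\geq H_i-2m$, and \eqref{eqfloor} gives $E_i\geq m\geq\val(I)$. Otherwise, since walker $i$ moves by unit steps, either $\xi_i\leq s$ throughout this interval or $\xi_i\geq s+2$ throughout it.

In the first case $\delta\geq\kappa_im$ while $\xi_0\in I''$, so by induction $E_i$ reaches $\val(I'')+\kappa_im$. In the second case, while $\xi_0\in I'$ one has $s+2\leq\xi_i\leq\xi_0\leq s+\beta_i-2$ and hence $\delta=0$; and while $\xi_0\in I''$ one has $\delta\geq(\kappa_i-1)m$. By induction $E_i$ reaches both $\val(I')$ and $\val(I'')+(\kappa_i-1)m$. In either case \eqref{eqval} gives the claim.

$(ii)$~We first treat one block $I$. Let the walkers $0,\ldots,i-1$ cross the $(i-1)$-blocks of $I$ as in the induction hypothesis. Then $E_{i-1}\leq m$, so $E_i\leq0$ whenever $\delta\leq-m$. The inequality $\delta\leq -m$ holds if $\xi_i\in I$ and $\xi_0$ is outside the window, since $H_i-D_i=-m$. It also holds if $\xi_i\in I\setminus\{s+1\}$ and $\xi_0$ is between $I'$ and $I''$. We move walker $i$ only when the others are gathered, in one of two ways.

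$a)$~It waits at $s$, and joins the others at the last point of $I$. Then $\delta=-m$ on $I'$ and $\delta=\kappa_im$ on $I''$. Hence $E_i\leq\val(I'')+\kappa_im$ throughout.

$b)$~It advances to $s+2$ when the others are gathered at $s+\alpha_i-1$, joins them at $s+\beta_i-1$, and joins them again at the last point of $I$. Then $\delta=0$ on $I'$ and $\delta=(\kappa_i-1)m$ on $I''$. Hence $E_i\leq\max(\val(I'),\val(I'')+(\kappa_i-1)m)$ throughout.

By \eqref{eqval}, one of these two motions satisfies $E_i\leq\val(I)$.

To pass from the last point $t-1$ of a block to the first point $t$ of the next, we advance the walkers in the order $0,1,\ldots,i$. Since $T_j\mid t$ one has $F_j(t-1)=F_j(t)$ for $1\leq j\leq i$. So from the first of these steps on, $E_i$ has the same value as at the start of the motion through the next block.
\endproof

\subsection{Expansion of the energy in residues}

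\begin{lem}\label{lemsaw}
One can compute in polynomial time positive integers $\mu,s_0,\ldots,s_{n-1}$ and a list of integers $g_k\geq1$, $0\leq u_k,r_k<T$, $0\leq i(k)\leq n$, in which $i(k)$ takes every value $0,\ldots,n$, such that for every convoy
\begin{equation}\label{eqsaw}
T\,E+\mu=\sum_{i=0}^{n-1}s_i(\xi_i-\xi_{i+1})+\sum_k g_k\res{u_k\xi_{i(k)}+r_k}{T}.
\end{equation}
\end{lem}

\proof Let $f$ be one of the $L_i$, one of the $F_i$, or the contribution of one clause to $\nu$. The differences $a_j=f(j)-f(j-1)$ have a period $P$ which divides $T$, and only polynomially many of them are non-zero in a period. Indeed there are at most four for $L_i$ and $F_i$, while for a clause one takes for $P$ a product of at most three of the primes. Up to a constant, $f(x)=\sum_{0\leq j<P}a_j\lfloor(x-j)/P\rfloor$. With $y=(T/P)(x-j)$ one has
\[
T\lfloor(x-j)/P\rfloor=y-\res{y}{T}=y-T+1+\res{-y-1}{T}.
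\]
We use the first expression if $a_j<0$ and the second if $a_j>0$. This writes $TE$ as the sum of a constant $-\mu$, a positive combination of residues involving every walker, and a linear form. The linear form is read from the mean slopes of the $L_j$ and $F_j$: it is $\sum_j (mT/T_j)(\xi_0-\xi_j)$. This gives \eqref{eqsaw} with $s_i=\sum_{j>i}mT/T_j$. Finally, at $\xi=0$ one has $E=\nu(0)-\sum D_j<0$ while the right side of \eqref{eqsaw} is non-negative, so $\mu>0$.
\endproof

\section{Shared memory on a chain}\label{sectchain}

We now realize the right side of \eqref{eqsaw} by tokens. A chain without initial tokens naturally produces residues $\res{Ux}{N}$, with no constant term. We obtain the terms $r_k$ from a slow drift of phases, which has the required value when $x$ is close to a large integer $X$. Two further terms ensure that the memory peak occurs at that stage of the run.

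\subsection{Construction of the chain}

Number the residue terms of \eqref{eqsaw} by $k=3,\ldots,K$, so that $i(k)$ is non-decreasing, and put $i(1)=i(2)=0$. Define successively
\[
S=\sum_i s_i,\qquad g=\sum_{k\geq3}g_k,\qquad A=8\bigl(gT+S(K+1)\bigr),\qquad g_1=A,\qquad g_2=AT,
\]
\[
w_{K+1}=0,\qquad w_k'=2w_{k+1}+S,\qquad w_k=w_k'+g_k\qquad(k=K,\ldots,1),
\]
\[
\Delta=(A+2g)T,\qquad Z=2T(K+1)w_1+2AT^2+g+\mu,
\]
\[
Y=T\Delta\,(T+nZ+K),\qquad X=4TY,\qquad N=2TX.
\]
For $k\geq3$ let $j_k=2\res{r_k+(k-1)u_k}{T}+1$, and put
\[
U_1=N+2T,\qquad U_2=2N-1,\qquad U_k=N+2Xu_k+j_k\quad(k\geq3).
\]
Then $N<U_k<2N$ for all $k$. Finally let $\Gamma=2Nw_1$. All these integers have polynomially many digits.

The $k$-th {\em cell} is a path of three actors, called its entrance, middle and exit, whose two channels have rates
\[
(w_kU_k,\ w_kN)\qquad\text{and}\qquad(w_k'N,\ w_k'U_k).
\]
The chain $G$ consists of $n+1$ consecutive {\em groups}, numbered from $0$ to $n$. Group $i$ begins with an actor $\lambda_i$, its {\em leader}. This is followed by the cells $k$ with $i(k)=i$, in increasing order, the exit of each being the entrance of the next. The channel from $\lambda_i$ to the first entrance has both rates equal to $\Gamma+2Xs_{i-1}$, where $s_{-1}=0$. For $i<n$, the last exit of group $i$ is joined to $\lambda_{i+1}$ by a channel, the $i$-th {\em link}, with both rates equal to $2Xs_i$. There are no initial tokens.

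The memory bound is
\[
B=C+2X\mu+\Gamma,\qquad\text{where}\quad C=\sum_{k=1}^K w_k'U_k+\Theta+gX,\quad \Theta=AT(N+X+1).
\]
Since $\sum w_k'U_k+\Gamma\leq4TX(K+1)w_1$ and $\Theta\leq4AT^2X$, one has
\begin{equation}\label{eqB}
B\leq2XZ.
\end{equation}

\subsection{Settled states}

A state is {\em settled} if no actor other than a leader can fire. From any state $x$ one reaches a settled state $\hat x$ by firing the non-leaders, in the order of the chain, as often as possible. The state $\hat x$ depends only on the coordinates of $x$ at the leaders.

\begin{lem}\label{lemsettle}
$(i)$~The firing of a leader increases $M$ by exactly $\Gamma$. The firing of any other actor does not increase $M$.

$(ii)$~If $M\leq B$ along a run, then $M(\hat x)\leq B-\Gamma$ for each state $x$ of the run.

$(iii)$~If a run settles after each firing of a leader, and $M\leq B-\Gamma$ at its settled states, then $M\leq B$ along the run.
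\end{lem}

\proof $(i)$~The statement on leaders holds by construction. The first entrance of a group consumes at least $\Gamma\geq w_kU_k$ tokens. A middle actor consumes $w_kN$ and produces $w_k'N$. An exit consumes $w_k'U_k\geq(2w_{k+1}+S)N$, which is at least $w_{k+1}U_{k+1}$ (when $k<K$) and at least each $2Xs_i$.

$(ii)$~Let $y$ be the state of the run, at or after $x$, at which a leader is next about to fire. Then $\hat y=\hat x$, and by $(i)$ one has $M(\hat x)+\Gamma\leq M(y)+\Gamma\leq B$.

$(iii)$~follows from $(i)$.
\endproof

We next count the tokens of a settled state. The channel leaving a leader is empty. Suppose that the entrance of cell $k$ has fired $y$ times, and let $R_k=\res{U_ky}{N}$. The middle has fired $(U_ky-R_k)/N$ times, so the first channel holds $w_kR_k$ tokens. Since $R_k<N<U_k$, one obtains
\begin{equation}\label{eqcell}
\begin{array}{lll}
R_k=0:&\text{the exit has fired $y$ times,}&\text{the cell is empty;}\\[2pt]
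R_k\neq0:&\text{the exit has fired $y-1$ times,}&\text{the cell holds $g_kR_k+w_k'U_k$ tokens.}
\end{array}
\end{equation}
Let $k_i$ be the number of cells which precede $\lambda_i$. To a state $x$ we associate the positions
\[
\xi_i=x_{\lambda_i}+k_i-X\qquad(0\leq i\leq n).
\]

\begin{lem}\label{lemcount}
Let $x$ be a settled state and $t=x_{\lambda_0}$.

$(i)$~If $2\leq t<X$, then $R_1,R_2\neq0$ and $g_1R_1+g_2R_2=\Theta+AT\xi_0$. If $0\leq t\leq X-Y$ or $X\leq t\leq N$, then $g_1R_1+g_2R_2\leq\Theta-ATY$.

$(ii)$~Assume that $-Y\leq\xi_i\leq-1$. Then in each cell $k$ of group $i$ the entrance has fired $X+\eta_k$ times, with $\eta_k=\xi_i-k+1$, and $R_k\neq0$. For $k\geq3$,
\begin{equation}\label{eqR}
R_k=2X\res{u_k\xi_i+r_k}{T}+X+j_k\eta_k .
\end{equation}
If $i<n$, the $i$-th link holds $2Xs_i(\xi_i-\xi_{i+1})$ tokens.

$(iii)$~If $-Y\leq\xi_n\leq\cdots\leq\xi_0\leq-1$, then
\[
M(x)=B-\Gamma+2XT\,E-\varepsilon\qquad\text{with}\quad 0\leq\varepsilon\leq\Delta(|\xi_n|+K).
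\]
\end{lem}

\proof $(i)$~Let $t'\in\{t-1,t\}$ be the number of firings of the exit of cell $1$. One has $R_1=2T\res{t}{X}$ and $R_2=\res{-t'}{N}$, so that
\[
g_1R_1+g_2R_2=AT\bigl(2\res{t}{X}+\res{-t'}{N}\bigr).
\]
If $2\leq t<X$, then $t'=t-1$ and the bracket equals $N+1+t$. This gives the first assertion, and also the second for $2\leq t\leq X-Y$. For $t\in\{0,1,N\}$ the bracket is at most $2$. For $X\leq t<N$ it is at most $2\res{t}{X}+N-t+1\leq N$, because $t\geq X+\res{t}{X}$. In these cases the sum is at most $\Theta-ATX\leq\Theta-ATY$.

$(ii)$~The first cell of the group has index $k_i+1$, and its entrance has fired $x_{\lambda_i}=X+\eta_{k_i+1}$ times. By \eqref{eqcell} and induction on $k$, it suffices to show that $R_k$ is non-zero, and is given by \eqref{eqR} for $k\geq 3$, when the entrance has fired $X+\eta_k$ times. For $k=1,2$ this is $(i)$. Let $k\geq3$. Since $T\mid X$ one has $2X^2\equiv0\pmod N$, and therefore
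\[
U_k(X+\eta_k)\equiv2Xu_k\eta_k+j_kX+j_k\eta_k\equiv2X(u_k\xi_i+r_k)+X+j_k\eta_k\pmod N .
\]
As $K\leq Y$ one has $-2Y\leq\eta_k\leq-1$. Together with $0<j_k<2T$ this gives $0<X+j_k\eta_k<X$. So the right side of \eqref{eqR} lies strictly between $0$ and $N$, and equals $R_k$. For $i<n$, the last exit of the group has fired $X+\xi_i-k_{i+1}$ times and $\lambda_{i+1}$ has fired $X+\xi_{i+1}-k_{i+1}$ times, which gives the content of the link.

$(iii)$~Adding the contents of the cells and links, and using \eqref{eqsaw}, one finds
\[
M(x)=C+2X(TE+\mu)-\varepsilon,\qquad \varepsilon=AT|\xi_0|+\sum_{k\geq3}g_kj_k|\eta_k| .
\]
The bound on $\varepsilon$ follows from $j_k<2T$ and $|\xi_0|,|\eta_k|\leq|\xi_n|+K$.
\endproof

\subsection{The main theorem}

\begin{thm}\label{thmsh}
The problem $\sh(G)\leq B$ is $\PS$-complete. It remains so for chains without initial tokens.
\end{thm}

\proof In view of Proposition~\ref{propupper} it is enough to show, for the above chain, that $\sh(G)\leq B$ if and only if $\Phi$ is true.

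Assume that $M\leq B$ along a run. Let $x$ be a state of the run with $-T\leq\xi_0\leq-1$. We claim that
\[
-T-iZ\leq\xi_i\leq\cdots\leq\xi_0\qquad(0\leq i\leq n).
\]
If this holds for some $i<n$, then $-Y\leq\xi_i\leq-1$, and by Lemma~\ref{lemcount}~$(ii)$ the $i$-th link holds $2Xs_i(\xi_i-\xi_{i+1})$ tokens in $\hat x$. This number lies between $0$ and $B$, so \eqref{eqB} gives $0\leq\xi_i-\xi_{i+1}\leq Z$ and the claim follows. Lemma~\ref{lemcount}~$(iii)$ thus applies to $\hat x$. Combined with Lemma~\ref{lemsettle}~$(ii)$ it gives
\[
2XT\,E\leq\Delta(T+nZ+K)<2XT,
\]
whence $E\leq0$, since $E$ is an integer. The states of the run with $-T\leq\xi_0\leq-1$ therefore determine a motion, of energy at most $0$, in which walker $0$ visits every point of the $n$-block $[-T,0)$. By Proposition~\ref{propconvoy}~$(i)$ this block has value $0$, and $\Phi$ is true by Lemma~\ref{lemval}.

Conversely, assume that $\Phi$ is true. We construct a run which settles after each firing of a leader, so that only the order of the leaders has to be given. Call a state {\em drained} if no actor other than $\lambda_0$ can fire. A {\em round} starts from a drained state, fires $\lambda_0$ once, and then fires each of $\lambda_1,\ldots,\lambda_n$ in turn as often as possible. It ends in a drained state.

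Consider the round which brings $x_{\lambda_0}$ to $t$. By \eqref{eqcell}, in each settled state that it produces, the leaders and exits have all fired between $t-1-K$ and $t$ times. The links then hold at most $2XS(K+1)$ tokens. If $t\leq X-Y$ or $X\leq t\leq N$, it follows from \eqref{eqcell} and Lemma~\ref{lemcount}~$(i)$ that these states satisfy
\begin{equation}\label{eqround}
M\leq\sum_kw_k'U_k+(\Theta-ATY)+gN+2XS(K+1)=\sum_kw_k'U_k+\Theta\leq B-\Gamma ,
\end{equation}
where we used $ATY=AX/4=gN+2XS(K+1)$.

The run has three stages. First we perform rounds until $x_{\lambda_0}=X-Y$. The links are then empty, and Lemma~\ref{lemcount}~$(ii)$, applied to each group in turn, shows that all the $\xi_i$ equal $-Y$. This is a multiple of $T$.

Next we follow the motion of Proposition~\ref{propconvoy}~$(ii)$ through the $n$-blocks which make up $[-Y,0)$, firing $\lambda_i$ when walker $i$ advances. For $i\geq1$ this firing is possible, since $\xi_{i-1}>\xi_i$ and the preceding link holds $2Xs_{i-1}(\xi_{i-1}-\xi_i)$ tokens. All these blocks have value $0$, so $E\leq0$, and Lemma~\ref{lemcount}~$(iii)$ gives $M\leq B-\Gamma$ at the settled states. At the end all the $\xi_i$ equal $-1$ and the state is drained.

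Finally we perform rounds until $x_{\lambda_0}=N$. By \eqref{eqcell} every entrance has then fired $N$ times and all channels are empty, so the three stages can be repeated forever. By \eqref{eqround} and Lemma~\ref{lemsettle}~$(iii)$, $M\leq B$ along this run.
\endproof

Compilers usually write one period of a run as a {\em looped schedule} (\cf~\cite{BML,MBL}), \ie an expression built from the actors by concatenation and by powers with exponents in binary.

\begin{cor}
Unless $\NP=\PS$, there is no polynomial $p$ such that every chain $G$ without initial tokens has a looped schedule of size at most $p(|G|)$ which attains $\sh(G)$.
\end{cor}

\proof For each subexpression one computes in polynomial time its net effect on each channel, the least effect of a prefix on each channel, and the greatest effect of a prefix on $M$. For a power, these extrema are attained in the first or in the last copy. One can thus check in polynomial time that a looped schedule defines a periodic run with $M\leq B$. If $p$ existed, the problem of Theorem~\ref{thmsh} would be in $\NP$.
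\endproof

The classification is collected in the table below.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
& Private buffers & Shared memory\\
\hline
Chains without initial tokens & closed formula \cite{BML} & $\PS$-complete\\
\hline
Acyclic graphs & $\Sig$-complete & $\PS$-complete\\
\hline
All consistent graphs & $\Sig$-complete & $\PS$-complete\\
\hline
\end{tabular}
\end{center}
\medskip

\begin{rem}{\rm
$a)$~In both reductions the positive instances have periodic runs within the bound, and the negative ones have no run at all within the bound. Theorems~\ref{thmpriv} and~\ref{thmsh} therefore remain true if one allows only periodic runs. For the upper bounds one uses Proposition~\ref{proplive}~$(iv)$, and asks in Proposition~\ref{propupper}~$(iii)$ for a cycle through the initial distribution.

$b)$~The proof of Theorem~\ref{thmsh} uses rates written in binary and chains of unbounded length. It does not determine the complexity of the shared problem for unary rates, or for a fixed number of actors.
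}\end{rem}

\end{document}
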